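\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\uu}{{\underline u}}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\title{Stability of degenerate waves in scalar balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the convective stability of a traveling wave of a scalar balance law, stability being measured by a distance between graphs. The wave may be degenerate, the equation need not be generic, perturbations are merely bounded, and the space dimension is arbitrary. The only requirement is a finiteness condition, which holds for every wave with finitely many jumps when the flux is analytic and not affine and the source is analytic and not zero. We also prove that terraces made of stable waves are stable and, for a smaller class of waves, that rough perturbations converge to a nearby wave.

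\smallskip
\noindent{\bf Keywords:} degenerate traveling waves; sonic shocks; convective stability; terraces; scalar balance laws.

\smallskip
\noindent{\bf AMS Subject Classifications:} 35B35, 35L02, 35L67, 35B40, 35B51, 35C07.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with entropy solutions of scalar balance laws that start near a traveling wave. Its purpose is to extend to degenerate waves the classification obtained by Duch\^ene and Rodrigues \cite{DR1,DR2} and by Gar\'enaux and Rodrigues \cite{GR}.

\subsection{Overview of results}

Given smooth functions $f$, $g$ and $\mathbf F$, we consider
\begin{equation}\label{e:1d}
\p_tu+\p_x(f(u))=g(u),\qquad x\in\R,
\end{equation}
and its multidimensional version
\begin{equation}\label{e:md}
\p_tu+\p_x(f(u))+\operatorname{div}_{\mathbf y}(\mathbf F(u))=g(u),\qquad (x,\mathbf y)\in\R\times\R^{d-1}.
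\end{equation}
Solutions are bounded entropy solutions in the sense of Kru\v zkov \cite{Kr}. Only a bounded range of values matters, so we take the nonlinearities globally Lipschitz. A wave is a solution of the form $\uu(x-\sigma t)$. A value $c$ is \emph{characteristic} if $f'(c)=\sigma$. A jump is \emph{strictly entropic} if Oleinik's inequalities are strict and neither trace is characteristic.

In \cite{DR2,GR} a piecewise smooth wave is called non-degenerate if its jumps are strictly entropic, $f''\ne0$ at its characteristic values, and its endstates are non-characteristic simple zeros of $g$. The main results of \cite{GR}, Theorems~3 and~6 there, classify such waves according to their convective stability, that is, stability under perturbations that decay suitably at infinity. These perturbations are piecewise smooth and have small derivatives. The equation is assumed to be generic, in the sense that $f'$ takes distinct values at the zeros of $g$ where $g'\ge0$. Some waves of non-generic equations are treated in \cite[Section~5.2]{DR2}. Degenerate waves and terraces are named in \cite{GR} as the main open questions for scalar equations.

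For rough data, earlier results mostly concern convex fluxes, with data that are periodic or constant near each infinity \cite{FH,Si2,MS}. For non-convex fluxes, Riemann data are studied in \cite{Si1,Ma2} and monotone data in \cite{Ma1}.

Our main result, Theorem~\ref{t:main}, is a classification that requires neither non-degeneracy, nor genericity, nor any regularity of perturbations. It shows that only two parts of a profile can cause an instability:
\begin{itemize}
\item a \emph{plateau}, that is, an interval on which the profile is constant;
\item a \emph{corner}, that is, a jump next to a smooth part of the opposite monotonicity.
\end{itemize}
For a plateau, the criterion compares the orders of vanishing of the flux and of the source. For a corner, it asks that two explicit Rankine--Hugoniot velocities point back to the jump.

The outcome cannot be guessed by passing to the limit in the non-degenerate criterion, which rests on the sign of the ratio of jumps $[g(\uu)]/[\uu]$. A degenerate wave may be stable although this ratio is positive, because of a value that the profile does not take (Example~\ref{x:hidden}). Even a non-degenerate wave may be unstable when the ratio is zero (Example~\ref{x:neutral}), which corrects a borderline case of \cite[Theorem~3]{GR}.

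Theorem~\ref{t:terrace} extends the stability part to terraces. Theorem~\ref{t:conv} proves convergence to a nearby wave, from bounded data, for a class of waves with strictly entropic jumps.

\subsection{Some technical insights}

Fix a speed $\sigma$. For $c\in\R$, let $m(c)\ge1$ be the order of vanishing at $c$ of $v\mapsto f(v)-f(c)-\sigma(v-c)$, and let $k(c)\ge0$ be that of $g$. The \emph{contact values} of a jump with traces $a$ and $b$ are the values $v$ between $a$ and $b$, both included, such that $f(v)-\sigma v=f(a)-\sigma a$.

\begin{definition}\label{d:type}
A wave is of \emph{finite type} if the following holds.
\begin{itemize}
\item There are finitely many points, called \emph{nodes}, such that on each complementary interval $\uu$ is either constant (a \emph{plateau}) or smooth with $(f'(\uu)-\sigma)\,g(\uu)\neq0$ (an \emph{arc}).
\item The orders $m$ and $k$ are finite at the limits of $\uu$ at nodes and at $\pm\infty$, and at all contact values.
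\end{itemize}
The set of nodes is taken minimal. For a constant wave $\uu\equiv c$ we take $\sigma=f'(c)$.
\end{definition}

Non-constant non-degenerate waves with finitely many jumps are of finite type. If $f$ and $g$ are analytic, $f$ is not affine and $g\not\equiv0$, then so is \emph{every} wave with finitely many jumps. Indeed $(f'-\sigma)g$ then has finitely many zeros in a bounded interval. Between two of them the sign of $\uu'$ is prescribed, so a continuous part of the profile crosses each gap at most once.

A degenerate profile need not be piecewise Lipschitz, and a degenerate jump may split under an arbitrarily small smooth perturbation. We therefore measure stability by a distance between graphs. Compared with \cite{DR2,GR}, we allow more data and we do not control derivatives. This changes the answer in one non-degenerate situation. A characteristic value with $g'<0$ is an instability in \cite{DR2,GR} because derivatives blow up there. The resulting shocks stay small, and for us it is no obstruction.

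The proofs rest on explicit entropy sub- and supersolutions. They are made of translates of the profile with a slowly drifting phase, as in the work of Fife and McLeod \cite{FM} on parabolic fronts. Translates cease to be ordered at a corner, and the main point is to repair them there by inserting arcs that do not belong to the profile. When the repair is impossible, the same arcs produce an instability. On plateaus one meets an exponent of Fujita type \cite{Fu}. We claim no novelty for this exponent; see \cite{NST} for blow-up in hyperbolic balance laws with power nonlinearities. We also use the test function method of \cite{MP}, generalized characteristics \cite{Da}, and the interaction functional that Golse and Perthame \cite{GP} adapted from Varadhan.

\subsection{Perspectives and outline}

The stability question is settled here for all waves of finite type, but the convergence question is not. In particular we do not prove convergence near a stable wave with a jump that is not strictly entropic. We give no decay rates, and we do not extend to rough data the convergence to genuinely multidimensional waves of \cite[Theorem~7]{GR}.

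Section~\ref{s:class} states and proves the classification. Section~\ref{s:terr} treats terraces, and Section~\ref{s:conv} treats convergence.

\section{General classification}\label{s:class}

\subsection{Notation and results}

Except in Section~\ref{s:terr}, we work in the frame of the wave, so that $\sigma=0$. We write $f[u,v]=(f(u)-f(v))/(u-v)$, with $f[u,u]=f'(u)$.

A \emph{weight} is a continuous function $\Omega:\R\to(0,1]$. Let $\uu^\delta(x)$ and $\uu_\delta(x)$ be the essential supremum and infimum of $\uu$ over $(x-\delta,x+\delta)$. We set
\[
\cN_\Omega(\delta)=\big\{v\in L^\infty(\R^d)\ :\ \uu_\delta(x)-\delta\,\Omega(x)\le v(x,\mathbf y)\le\uu^\delta(x)+\delta\,\Omega(x)\ \text{a.e.}\big\},
\]
and we write $\cN(\delta)$ when $\Omega\equiv1$.

\begin{definition}
The wave is (convectively) \emph{stable} if there is a weight $\Omega$ with the following property. For every $\eps>0$ there is $\delta>0$ such that $u(0)\in\cN_\Omega(\delta)$ implies $u(t)\in\cN(\eps)$ for all $t\geq0$. It is \emph{orbitally stable} if the conclusion holds up to a translation depending on $t$.
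\end{definition}

We shall use two elementary facts throughout. First, on an arc
\[
x=\int^{\uu(x)}\frac{f'}{g}+\text{constant}.
\]
Hence arcs are strictly monotone, two arcs that meet continuously have the same monotonicity, and an arc reaches a value $c$ at finite distance if and only if $k(c)<m(c)$. Second, a stationary jump from $a$ down to $b$ is admissible if and only if $f\le f(a)=f(b)$ on $[b,a]$.

\subsubsection*{Plateaus}
The value $c$ of a plateau is a zero of $g$. Each of the two sides of $c$ (the values just above $c$, or just below) is called \emph{repelling} if $(v-c)g(v)>0$ on it. We call $c$ \emph{attracting} if neither side is repelling. On each side $f'$ has a constant sign, which defines the \emph{downstream} direction for that side. The condition on the plateau is:
\begin{itemize}
\item[(P)] For each repelling side of $c$ one has $k(c)\ge m(c)$, and moreover $k(c)\ge m(c)+2$ if the plateau is unbounded in the downstream direction of that side.
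\end{itemize}
In a non-constant wave, a plateau with $m(c)=1$ can only end at a jump, which its characteristics must enter. It is thus a half-line with a finite downstream end, and it satisfies (P).

\subsubsection*{Corners}
A \emph{corner} is a pair made of a jump and an adjacent arc whose values near the jump lie strictly between the two traces. We use translations and the changes $x\mapsto-x$ and $u\mapsto-u$, which preserve the form of \eqref{e:1d}, to put a corner in \emph{normal form}: the profile jumps at $0$ from $a$ down to $b$, and it is increasing on the left of $0$. Then $f'>0$ and $g>0$ just below $a$, and $k(a)<m(a)$. Let $w\in[b,a)$ be the largest contact value below $a$.

When $k(c)<m(c)$, the relation
\[
x=\int_c^{A_c(x)}\frac{f'}{g},\qquad A_c(x)>c,
\]
defines a stationary solution $A_c$ on a one-sided neighborhood of $0$, with limit $c$ at $0$. We call $A_c$ \emph{restoring} if
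\[
x\,f[A_c(x),\uu(x)]<0\quad\text{for some $x$ arbitrarily close to $0$.}
\]
In words, a jump between $A_c$ and $\uu$ located at $x$ would move towards $0$. The conditions on a corner in normal form are:
\begin{itemize}
\item[(C1)] $g>0$ just above $w$, $k(w)<m(w)$, and $A_w$ is restoring.
\item[(C2)] Either $g<0$ just above $a$, or $A_a$ is restoring.
\end{itemize}

\begin{theorem}\label{t:main}
For a wave of finite type the following are equivalent.
\begin{enumerate}
\item[(i)] It is orbitally stable as a solution of \eqref{e:1d}.
\item[(ii)] It is stable as a solution of \eqref{e:md}, for every $d\geq1$ and every $\mathbf F$.
\item[(iii)] Every plateau satisfies {\rm(P)} and every corner satisfies {\rm(C1)} and {\rm(C2)}.
\end{enumerate}
In that case, near an infinity with endstate $c$, one may take
\begin{itemize}
\item $\Omega=1$ if $c$ is attracting and either $\uu$ is an arc there or $k(c)\le m(c)$, in particular if $g'(c)<0$;
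\item $\Omega=|\uu'|$ if $\uu$ is an arc there;
\item $\Omega=e^{-\kappa|x|}$, with any $\kappa>g'(c)_+/|f'(c)|$, on a non-characteristic plateau.
\end{itemize}
\end{theorem}

At a non-degenerate unstable endstate, $|\uu'|$ is equivalent to the critical weight of \cite{GR}.

Consider now a strictly entropic jump at $x_0$. The two adjacent pieces extend across $x_0$ as solutions $\uu_l$ and $\uu_r$ of $v'=g(v)/f'(v)$. Set
\begin{equation}\label{e:S}
S=f[\uu_l,\uu_r],\qquad\text{so that}\qquad S(x_0)=0,\quad S'(x_0)=\frac{[g(\uu)]}{[\uu]}.
\end{equation}
A \emph{Riemann shock} is a wave made of two plateaus.

\begin{corollary}\label{c:strict}
Consider a non-constant wave of finite type with strictly entropic jumps and no characteristic plateau, for instance a non-degenerate one with finitely many jumps. It is stable if and only if it is a Riemann shock or, at every jump $x_0$, the function $(x-x_0)S(x)$ takes negative values arbitrarily close to $x_0$ on both sides.
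\end{corollary}

\begin{proof}
Condition (P) holds. Consider a jump at $0$ from $a$ down to $b$. If it has no corner, then $g(a)\le0\le g(b)$, so $S'(0)<0$ unless the wave is a Riemann shock. If it has a corner in normal form, then $g(a)>0$, $w=b$, and $A_a$ is $\uu_l$ on $x>0$. Both (C1) and the condition on $S$ imply $g(b)>0$, the latter because it forces $S'(0)\le0$. Then $A_w$ is $\uu_r$ on $x<0$, and (C1) and (C2) are the two halves of the condition on $S$.
\end{proof}

\begin{example}[A neutral jump]\label{x:neutral}
Let $f(u)=u^2/2$ and $g(u)=(u+3)(2u-1)(u-1)$. Let $\uu$ increase from $1$ at $-\infty$ to $2$ at $0$, jump to $-2$, and decrease to $-3$ at $+\infty$. The equation is generic, the wave is non-degenerate with no characteristic point, and $g(2)=g(-2)$. One computes $S(x)=30x^2+O(x^3)$, so the wave is unstable. Explicitly, glue $\uu_l$ and $\uu_r$ at $\gamma(t)$, where $\gamma'=S(\gamma)$ and $\gamma(0)>0$ is arbitrarily small. The traces of this solution eventually differ from $(2,-2)$ by a fixed amount. This is also an instability in the space-modulated sense of \cite{GR}, whatever the weight. So the condition $[g(\uu)]/[\uu]\le0$ in case (4) of \cite[Theorem~3]{GR} is not sufficient when equality holds between two arcs. Theorems~4 and~5 of \cite{GR} are not affected.
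\end{example}

\begin{example}[A stabilizing contact value]\label{x:hidden}
Let $f(u)=-u(u-1)^2(u-2)^2$. Let $g$ have simple zeros at $0$ and $7/4$, with $g>0$ on $(7/4,2]$, $g'(2)<0$ and $g(1)>g(2)$. Let $\uu$ increase from $7/4$ at $-\infty$ to $2$ at $0$, and vanish for $x>0$. Here $a=2$ and $w=1$. For $c\in\{1,2\}$ the arc $A_c$ lives on $x<0$ and
\[
f(A_c(x))-f(\uu(x))=\int_0^x\big(g(A_c)-g(\uu)\big).
\]
Hence both arcs are restoring. The wave is stable, although $[g(\uu)]/[\uu]=g(2)/2>0$. It is unstable if instead $g'(2)>0$ or $g(1)<g(2)$.
\end{example}

\begin{example}[Fronts of critical speed]\label{x:crit}
Let $u_-<u_+$ be consecutive zeros of $g$ with $g'(u_-)<0<g'(u_+)$, and let $f$ be analytic and not affine. The fronts of \cite[Section~2]{GR} have speeds $\sigma>\max_{[u_-,u_+]}f'$. At the limiting speed there is still a continuous monotone front, but it is not smooth. It is stable if and only if $u_+$ is not characteristic.
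\end{example}

\subsection{Comparison tools}

A bounded function $U$, continuous in time with values in $L^1_{loc}$, is a \emph{supersolution} if for every $\lambda\in\R$
\[
\p_t(\lambda-U)_++\p_x\big(f[U,\lambda]\,(\lambda-U)_+\big)\le-\mathbf 1_{U<\lambda}\,g(U).
\]
Subsolutions are defined symmetrically. If $u$ is a subsolution and $U$ a supersolution, the doubling of variables of \cite{Kr} shows that $z=(u-U)_+$ satisfies
\begin{equation}\label{e:kato}
\p_tz+\p_x(f[u,U]\,z)\le g[u,U]\,z\le Lz,
\end{equation}
where $L$ is a Lipschitz constant of $g$. Thus $u\le U$ if this holds initially. The same is true for \eqref{e:md}, and a supersolution of \eqref{e:1d} is a supersolution of \eqref{e:md}.

Our comparison functions are $C^1$ outside finitely many $C^1$ curves, along which they have traces. Such a function is a supersolution (subsolution) provided that $\p_tU+\p_xf(U)-g(U)$ is nonnegative (nonpositive) off the curves and that each jump satisfies the following. Here $s$ is the speed of the jump, $u_l$ and $u_r$ are its left and right traces, and $v$ is any value between them.
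\begin{equation}\label{e:jump}
\begin{array}{l|c|c}
 & u_l>u_r & u_l<u_r\\ \hline
\text{supersolution} & s\ge f[u_r,v] & s\le f[u_l,v]\\
\text{subsolution} & s\le f[u_l,v] & s\ge f[u_r,v]
\end{array}
\end{equation}
This follows by integration by parts. No condition is needed on a curve across which the function is continuous.

\subsection{Supersolutions on plateaus}

A perturbation of a plateau pushes the node at its downstream end. We need supersolutions for which the total push is small. In this subsection, downstream refers to the upper side of $c$, and $m=m(c)$, $k=k(c)$.

\begin{proposition}\label{p:plateau}
Let $I$ be a plateau of value $c$ satisfying {\rm(P)}, and let $\tilde I=\overline I+[-1,1]$. There is a weight $\Omega_I$ such that for every $\eta\in(0,1)$ there are $V:\R_+\times\tilde I\to(0,\eta]$ and a continuous $E\ge0$ with $\int_0^\infty E\le\eta$, with the following properties.
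\begin{enumerate}
\item $c+V$ is a supersolution, continuous within distance $1$ of the finite ends of $I$.
\item $\inf V(0,\cdot)/\Omega_I>0$, and $V(t,\cdot)\to0$ locally uniformly as $t\to\infty$.
\item If the downstream end of $I$ is finite, then $V^m\le E(t)$ within distance $1$ of it.
\item If $k<m$, then $V$ depends only on $t$ and $V^{m-1}\le E$.
\end{enumerate}
\end{proposition}

\begin{proof}
By reflection we may assume that $f'(c+v)\sim\alpha v^{m-1}$ as $v\to0^+$, with $\alpha>0$. By (P), one of the following cases occurs, and the first one occurs if $k<m$.

\emph{Case 1: $g<0$ just above $c$, and either $k\le m$ or $\sup I=\infty$.} Take $\Omega_I=1$ and solve $V'=g(c+V)$ with $V(0)>0$ small. For $j\ge k$ one has $\int_0^\infty V^j\,dt\le CV(0)^{j-k+1}$. So we may take $E=V^{m-1}$ if $k<m$, $E=V^m$ if $k=m$, and $E=0$ otherwise.

\emph{Case 2: $k\ge m$ and $x_1=\sup\tilde I$ is finite.} For positive $\kappa$, $\theta$ and $\eta'$, define $V\le\eta'$ by
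\[
H(t,V):=\ln V+2\ln(1+\theta tV^{m-1})=\ln\eta'+\kappa(x-x_1).
\]
Since $\p_tH\le2\theta V^{m-1}$ and $1\le V\p_VH\le2m-1$, we have, when $\kappa\alpha>2\theta$ and $\eta'$ is small,
\[
\p_tV+f'(c+V)\p_xV=\frac{\kappa f'(c+V)-\p_tH}{\p_VH}\ge\frac{\kappa\alpha-2\theta-o(1)}{2m-1}\,V^m .
\]
This exceeds $g(c+V)$ if $\kappa$ is large. If $m=1$, any $\kappa>g'(c)_+/\alpha$ will do with $\theta$ small. Take $\Omega_I=e^{-\kappa|x|}$ and $E(t)=V(t,x_1)^m$. Then
\[
E(t)\le\min\Big\{(\eta')^m,\ \big(\eta'/(\theta t)^2\big)^{m/(2m-1)}\Big\},
\]
so $\int_0^\infty E\to0$ as $\eta'\to0$.

\emph{Case 3: $k\ge m+2$ and $\sup I=\infty$.} Here $m\ge2$. We take $E=0$ and join a fan to a tail by a shock. Fix $\beta\in(\frac1{m+1},\frac1m)$ and set $\nu=1-\beta(m-1)>1/m$. Fix $\lambda<1$ with $\lambda\nu>1/m$. Let $\tau=t+T$ with $T$ large, and set
\[
X(\tau,v)=\lambda\alpha\tau v^{m-1}-v^{-1/2},\qquad h=\tau^{-\beta},\qquad\gamma=X(\tau,h)=\lambda\alpha\tau^\nu-\tau^{\beta/2}\ge\tau^{1/m}.
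\]
For $x<\gamma$ define $V\in(0,h)$ by $x=X(\tau,V)$. The differential inequality then reads
\[
f'(c+V)-\lambda\alpha V^{m-1}\ge g(c+V)\,\p_vX .
\]
The left side is $(1-\lambda+o(1))\alpha V^{m-1}$. The right side is at most $CV^{m-1}(\tau h^{m+1}+h^{3/2})=o(V^{m-1})$. So the inequality holds for $T$ large.

For $x>\gamma$ set $V=x^{-2}\exp(-\tau^{-1/4})$. There $V\le\tau^{-2/m}=o(h)$, and
\[
\frac{\p_tV+f'(c+V)\p_xV-g(c+V)}{V}\ge\tfrac14\tau^{-5/4}-C\tau^{-2+1/m}-C\tau^{-2}\ge0 .
\]
At $x=\gamma$ the slopes in \eqref{e:jump} are at most $(1/m+o(1))\alpha h^{m-1}$, because $f$ is convex just above $c$. Since $\gamma'=(\lambda\nu+o(1))\alpha h^{m-1}$, the jump condition holds. Finally, we may take $\Omega_I=(1+|x|)^{-2}$.
\end{proof}

\subsection{Nonlinear stability}

Condition (iii) is invariant under $u\mapsto-u$. By comparison, the implication (iii)$\Rightarrow$(ii) and the statement on weights thus follow from the next proposition, applied to $\uu$ and to $-\uu$, with the smaller of the two weights.

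\begin{proposition}\label{p:barrier}
Assume {\rm(iii)}. There is a weight $\Omega$, which may be chosen as in Theorem~\ref{t:main}, such that for every $\eps>0$ there are $\delta>0$ and a supersolution $U$ with
\[
U(0,\cdot)\ge\uu^\delta+\delta\,\Omega,\qquad U(t,\cdot)\le\uu^\eps+\eps\quad\text{for all }t\ge0 .
\]
\end{proposition}

\begin{proof}
Given $\eps$, we choose in this order: small lengths $\ell$ (one for each corner) and a large $R$, then a small $\psi_0$, then a small $\eta$, and last $\delta$.

Suppose that at some corner $\uu$ has a local maximum $a$, and that $g<0$ just above $a$. Then $a$ is attracting and $k(a)<m(a)$. We insert a plateau of length zero and value $a$ between the arc and the jump, and we no longer count this place as a corner. Case~1 of Proposition~\ref{p:plateau} applies to the new plateau.

\emph{Step 1: away from nodes.} Apply Proposition~\ref{p:plateau} to each plateau, and let $E$ now be the sum of the resulting functions. Set
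\[
\psi(t)=\psi_0+K\int_0^tE,
\]
where $K$ is a large constant depending only on the wave. For $\eta$ small, $\psi\le2\psi_0$. We take $U=\uu(x-\psi)$ on decreasing arcs, $U=\uu(x+\psi)$ on increasing arcs, and $U=c+V$ on plateaus. As $\psi'\ge0$, all these pieces are supersolutions. A node is moved by $\psi$ if the profile goes down there, and by $-\psi$ if it goes up.

It remains to connect the pieces. By reflection it is enough to treat a node at $0$ where the profile goes down. We normalize $f$ by $f(\uu(0^\pm))=0$.

\emph{Step 2: continuous nodes.} Between two arcs, $U$ is continuous. Between an arc and a plateau of value $c$ we have $k(c)<m(c)$, so $V=V(t)$. If the arc is on the left, we use $\max\{\uu(x-\psi),c+V\}$ near the node, which is continuous. If the arc is on the right, $U$ jumps at $x=\psi$ from $c+V$ down to $c$. The slopes in \eqref{e:jump} are then at most $CV^{m-1}\le KE=\psi'$.

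\emph{Step 3: corners.} Let the profile jump at $0$ from $a$ down to $b$. If there is a corner on the left, then $g>0$ just above $a$ and $A_a$ is restoring. There are two cases.

(a) Suppose that $f'>0$ just above $a$. Then $A_a$ lives on $x>0$ and continues the left arc into an increasing stationary solution $\tilde A$. Choose $\ell$ with $f(\uu(\ell))>f(A_a(\ell))>0$. Since $f\le0$ on $[b,a]$, the right piece is a decreasing arc. Near the node set
\[
U=\tilde A(x+\psi)\quad\text{for }x<\ell,\qquad U=\uu(x-\psi)\quad\text{for }x>\ell .
\]
For $\psi_0$ small, the traces at $\ell$ satisfy $f(u_r)>f(u_l)>0$. Hence $f\le f(u_r)$ on $[u_r,u_l]$, which is \eqref{e:jump} with $s=0$. In this case the node is fully treated.

(b) Suppose that $f'<0$ just above $a$. Then $A_a$ lives on $x<0$ and is decreasing. Choose $\ell$ with $f(A_a(-\ell))>f(\uu(-\ell))$, and set
\[
U=\uu(x+\psi)\quad\text{for }x<-\ell,\qquad U=A_a(x-\psi)\quad\text{for }-\ell<x<\psi .
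\]
At $-\ell$ there is an upward jump, with $f(u_r)>f(u_l)$ for $\psi_0$ small. On $[u_l,u_r]$ the function $f$ first increases and then decreases. So $f\ge f(u_l)$ there, which is \eqref{e:jump} with $s=0$.

If there is a corner on the right, let $w'$ be the smallest contact value above $b$. After the change $(x,u)\mapsto(-x,-u)$, condition (C1) says that $g<0$ just below $w'$ and $k(w')<m(w')$. It also provides a stationary solution $B$ on $x>0$, decreasing from $B(0)=w'$, and a small $\ell$ with $f(B(\ell))<f(\uu(\ell))$. We set
\[
U=B(x-\psi)\quad\text{for }\psi<x<\ell,\qquad U=\uu(x+\psi)\quad\text{for }x>\ell .
\]
At $\ell$ there is a downward jump with $f(u_l)<f(u_r)$. On $(b,w')$ the function $f$ is negative, decreasing near $b$ and increasing near $w'$. Hence $f\le f(u_r)$ on $[u_r,u_l]$ when $\ell$ is small, and \eqref{e:jump} holds.

\emph{Step 4: the main jump.} Outside case (a), we must still examine $x=\psi$. The left trace $u_l$ is $a$, or $a+V$ if the left piece is a plateau. The right trace $u_r$ is $b$, $w'$, or $b+V$.

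If $u_r=w'=a$, then $g<0$ just below $a$ and $k(a)<m(a)$. By (P) the left piece is not a plateau, so $U$ is continuous at $x=\psi$.

Otherwise we need
\begin{equation}\label{e:mainjump}
f(v)-f(u_r)\le\psi'\,(v-u_r),\qquad u_r\le v\le u_l .
\end{equation}
There is $r_0>0$, depending only on the wave, such that the left side is nonpositive for $v\le u_r+r_0$. If $u_r\in\{b,w'\}$, this is because $f(u_r)=0$. If $u_r=b+V$, it is because $f$ decreases just above $b$.

In any case the left side is at most $f(u_l)_++|f(u_r)|$. If $f(u_l)>0$, then the left piece is a plateau and $f'>0$ just above $a$, so the node is its downstream end. If $f(u_r)\ne0$, the node is likewise the downstream end of a plateau on the right. By Proposition~\ref{p:plateau}, $f(u_l)_++|f(u_r)|\le CE$. Thus \eqref{e:mainjump} holds when $K\ge C/r_0$.

\emph{Step 5: bounds.} The changes made in Step~3 take place within distance $\ell$ of a jump, and their values are at most $a+o(1)$ as $\ell\to0$. Elsewhere we have translated by at most $2\psi_0$ and added at most $\eta$. Hence $U\le\uu^\eps+\eps$.

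At every point, both one-sided limits of $U(0,\cdot)$ are strictly larger than both one-sided limits of $\uu$. So on any given compact set $U(0,\cdot)\ge\uu^\delta+\delta$ for $\delta$ small. On an unbounded plateau we take $\Omega=\Omega_I$. On an unbounded arc with endstate $c$ we have $k(c)\ge m(c)$, so $(\ln|\uu'|)'=(g/f')'(\uu)$ is bounded near infinity. This gives $U(0,\cdot)\ge\uu^\delta+\delta|\uu'|$ there, for $\delta$ small.

Finally, suppose that an unbounded arc tends to an attracting value $c$, say at $+\infty$. Then $f'>0$ along the arc. Let $V(t)$ be as in Case~1 of Proposition~\ref{p:plateau}. If the arc is decreasing, we replace $U$ on $x>R$ by $\max\{\uu(x-\psi),c+V\}$. If it is increasing, we replace $U$ on $x>R$ by $c+V$. For $\eta$ small, the first change creates no jump, and the second creates an upward jump with $f\ge f(u_l)$ on $[u_l,u_r]$. For $R$ large the upper bound on $U$ is preserved, and now $\Omega=1$ is allowed near $+\infty$.
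\end{proof}

\subsection{Nonlinear instability}

The implication (ii)$\Rightarrow$(i) is clear. To prove (i)$\Rightarrow$(iii), we first construct solutions that leave a neighborhood of the wave. We then show that they cannot stay near its translates.

\begin{proposition}\label{p:inst}
Assume that {\rm(iii)} fails. There is $\eps_0>0$ such that, for every weight $\Omega$ and every $\delta>0$, there are a solution $u$ of \eqref{e:1d} and a time $T$ with $u(0)\in\cN_\Omega(\delta)$ and $u(T)\notin\cN(\eps_0)$. If $\uu$ is not constant, one of the following holds on $[0,T]$, the same for all $\delta$:
\begin{enumerate}
\item $u=\uu$ on a fixed neighborhood of a finite end of a plateau;
\item $\uu$ has a corner and $u\ge\uu_\delta$;
\item $\uu$ has a corner and $u\le\uu^\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Below, $r>0$ is small and independent of $\Omega$ and $\delta$, while $\eta>0$ is as small as needed.

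\emph{Failure of {\rm(P)}.} By symmetry, the offending side is the upper one, and $f'>0$ and $g>0$ just above $c$. We have $m\ge2$. Fix $x_0$ inside the plateau.

Suppose that $k<m$. Let $u=A_c(x-x_0)$ on $(x_0,\gamma(t))$ and $u=\uu$ elsewhere, where
\[
\gamma'=f[c,A_c(\gamma-x_0)]>0,\qquad\gamma(0)=x_0+\eta .
\]
Since $f$ is convex just above $c$, this is an entropy solution. Let $T$ be the time at which $\gamma=x_0+r$.

Suppose now that $k\le m+1$ and that the plateau contains $[x_0,\infty)$. Let $c+v$ be the solution with datum $c+v_0$, where $v_0\ge0$ is small, not zero, and compactly supported in $(x_0,\infty)$. As long as $v\le r$, it is supported in $[x_0,\infty)$ by \eqref{e:kato}, and $u=\uu+v$ is a solution.

Assume that $v\le r/2$ for all times. Then $g(c+v)\ge v^{m+1}/C$ and $|f(c+v)-f(c)|\le Cv^m$. Test the equation with $\varphi=(\chi(t/R^m)\chi(x/R))^{m+1}$, where $\chi$ is a cutoff equal to $1$ near $0$. The support of $\varphi$ has measure $O(R^{m+1})$, so H\"older's inequality gives
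\[
\iint v^{m+1}\varphi+\int v_0\,\varphi(0,\cdot)\le C\Big(J_R^{\frac1{m+1}}+J_R^{\frac m{m+1}}\Big),\qquad J_R=\iint_{\nabla\varphi\ne0}v^{m+1}\varphi .
\]
It follows first that $v^{m+1}$ is integrable, then that $J_R\to0$ as $R\to\infty$, and finally that $v_0=0$. This is a contradiction. By the maximum principle there is therefore a time $T$ such that $v\le r$ on $[0,T]$ and $\|v(T)\|_{L^\infty}>r/2$.

\smallskip
In the remaining cases we consider a corner in normal form, with $f(a)=0$. We build a sub- or supersolution $Z$ with one moving jump $\gamma(t)$, and we let $u$ be the solution with datum $Z(0,\cdot)$. For $\eta$ small this datum lies in $\cN_\Omega(\delta)$. We shall check that the slopes in \eqref{e:jump} have a strict sign for all $v$ between the traces, both included, and for all $\gamma$ in a compact interval. The jump may then cross that interval at a small constant speed of the same sign.

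\emph{Failure of {\rm(C2)}, with $f'<0$ just above $a$.} Then $f(A_a)\le f(\uu)$ on $[-r,0)$. For $-r\le\gamma\le-2\eta$ set
\[
Z=\uu(x+\eta)\ \text{ for }x<\gamma,\qquad Z=A_a(x)\ \text{ for }\gamma<x<0,\qquad Z=\uu(x)\ \text{ for }x>0 .
\]
At $\gamma$ we have $f(u_l)>f(\uu(\gamma))\ge f(u_r)$, so $f[u_r,v]<0$ on $[u_l,u_r]$. Thus $Z$ is a subsolution when $\gamma$ moves slowly from $-2\eta$ to $-r$. We have $u\ge Z\ge\uu_\delta$, and $u(T)>a$ on $(-r,0)$.

\emph{Failure of {\rm(C2)}, with $f'>0$ just above $a$.} Then $f(A_a)\ge f(\uu)$ on $(0,r]$. Let $\tilde A$ equal $\uu$ for $x<0$ and $A_a$ for $x>0$. For $\eta\le\gamma\le r$ set
\[
Z=\tilde A(x+\eta)\ \text{ for }x<\gamma,\qquad Z=\uu(x)\ \text{ for }x>\gamma .
\]
At $\gamma$ we have $f(u_l)>\max\{0,f(u_r)\}$, so $f[u_l,v]>0$ on $[u_r,u_l]$. Thus $Z$ is a subsolution when $\gamma$ moves slowly from $\eta$ to $r$. We have $u\ge Z\ge\uu_\delta$, and $u(T)>a$ on $(0,r)$.

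\emph{Failure of {\rm(C1)}.} Choose $\rho<(a-w)/2$ such that $f'<0$ on $(w,w+\rho]$ and $f'>0$ on $[a-\rho,a)$. Take $r$ so small that on $[-2r,0)$
\[
\uu>a-\rho,\qquad f(\uu)>\max_{[w+\rho,\,a-\rho]}f .
\]
There is a smooth stationary supersolution $W:[-r,0]\to(w,w+\rho)$ with $f(W(x))>f(\uu(x-\eta))$. Indeed:
\begin{itemize}
\item If $g<0$ just above $w$, take a constant close to $w$.
\item If $k(w)\ge m(w)$, the field $g/f'$ is smooth and vanishes at $w$. Take a solution of $W'=g(W)/f'(W)$ that is uniformly close to $w$.
\item Otherwise $A_w$ is not restoring, so $f(A_w)\ge f(\uu)$ on $[-2r,0)$. Take $W=A_w(\cdot-\eta/2)$.
\end{itemize}
For $-r\le\gamma\le-\eta$ set
\[
Z=\uu(x-\eta)\ \text{ for }x<\gamma,\qquad Z=W(x)\ \text{ for }\gamma<x<0,\qquad Z=\uu(x)\ \text{ for }x>0 .
\]
The jump at $0$ satisfies \eqref{e:jump} because $f\le f(b)$ on $[b,a]$. At $\gamma$, our choices give $f[u_r,v]<0$ on $[u_r,u_l]$. Thus $Z$ is a supersolution when $\gamma$ moves slowly from $-\eta$ to $-r$. We have $u\le Z\le\uu^\delta$, and $u(T)<w+\rho$ on $(-r,0)$.

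In every case $u(T)\notin\cN(\eps_0)$ for some $\eps_0$ independent of $\Omega$ and $\delta$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
Assume that (iii) fails and that the wave is orbitally stable. If $\uu$ is constant, this contradicts Proposition~\ref{p:inst} at once. Otherwise take $\eps_n\to0$, the corresponding $\delta_n\le\eps_n$, and the solutions $u_n$ and times $T_n$ of Proposition~\ref{p:inst}. For each $t$ there is $s_n(t)$ with $u_n(t,\cdot+s_n(t))\in\cN(\eps_n)$. We may take $s_n(0)=0$, and necessarily $|s_n(T_n)|\ge\eps_0-\eps_n$.

By finite speed of propagation and the maximum principle,
\[
u_n(t',\cdot+s_n(t))\in\cN(2\eps_n)\qquad\text{for }0\le t'-t\le\eps_n/C .
\]
If a function and its translate by $s$ both lie in $\cN(2\eps_n)$, then $s=o(1)$, because $\uu$ is not constant and has limits at $\pm\infty$. So on a time grid of step at most $\eps_n/C$, consecutive values of $s_n$ differ by $o(1)$.

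It follows that for every $s\in(0,\eps_0)$, one of the functions $\uu(\cdot\pm s)$ is an almost everywhere limit of functions $u_n(t_n,\cdot)$ with $t_n\le T_n$. By Proposition~\ref{p:inst}, this translate either equals $\uu$ near the end of a plateau, or lies everywhere on one side of a profile with a corner. Both are impossible for small $s$. In the second case, the difference has one sign on the arc and the opposite sign next to the jump.
\end{proof}

\begin{remark}
In the corner constructions, the shift by $\eta$ of the left part of the profile only serves to make an inequality strict. It can be omitted unless $f[A_c,\uu]$ has zeros accumulating at $0$. Apart from this neutral situation, instabilities are thus triggered by compactly supported perturbations.
\end{remark}

\begin{remark}
Theorem~\ref{t:main} also holds for periodic waves with finitely many nodes per period, with $\Omega=1$ and perturbations that need not be periodic. In the proof, $E$ is summed over one period and shifts are taken modulo the minimal period.
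\end{remark}

\section{Terraces}\label{s:terr}

We return to the original frame. Let $\uu_1,\dots,\uu_n$ be non-constant stable waves of finite type, with speeds $\sigma_1<\dots<\sigma_n$. Assume that for $j<n$
\[
\uu_j(+\infty)=\uu_{j+1}(-\infty)=c_j,\qquad g'(c_j)<0 .
\]
Let $\Omega_j$ be the weights of Theorem~\ref{t:main}, equal to $1$ near the infinities that face another wave. Given $x_1<\dots<x_n$, let $I_j(t)$ be the set of points closer to $x_j+\sigma_jt$ than to every other $x_i+\sigma_it$.

\begin{theorem}\label{t:terrace}
For every $\eps>0$ there are $\delta>0$ and $D>0$ with the following property. Let $x_{j+1}-x_j\ge D$ for all $j<n$, and let $u$ solve \eqref{e:md}. Assume that on each $I_j(0)$ the datum satisfies the inequalities that define $\cN_{\Omega_j}(\delta)$ for $\uu_j$, translated by $x_j$. Then for all $t\ge0$, on each $I_j(t)$, the solution satisfies the inequalities that define $\cN(\eps)$ for $\uu_j$, translated by $x_j+\sigma_jt$.
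\end{theorem}

\begin{proof}
Let $U_j$ be the supersolution of Proposition~\ref{p:barrier} for $\uu_j$. Near the endstates $c_j$ it is built from a function $V(t)$ as in Case~1 of Proposition~\ref{p:plateau}. We only used that $V$ is small, that $V'\ge g(c_j+V)$, and that the relevant power of $V$ has a small integral. We may therefore use the same function $V=\eta e^{-\mu t}$ at all these endstates, with $\mu$ small and then $\eta$ small.

The profiles converge to $c_j$ at least exponentially fast, and the ends of $I_j(t)$ move away from $x_j+\sigma_jt$ linearly in time. So for $\mu$ small and $D$ large, both $U_j(t,x-x_j-\sigma_jt)$ and $U_{j+1}(t,x-x_{j+1}-\sigma_{j+1}t)$ equal $c_j+V(t)$ near the common end of $I_j(t)$ and $I_{j+1}(t)$. They glue into a global supersolution. The same argument gives a subsolution, and comparison concludes the proof.
\end{proof}

\section{Convergence to a nearby wave}\label{s:conv}

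\subsection{Framework and result}

We again take $\sigma=0$, and we make two assumptions.
\begin{itemize}
\item[(H1)] All jumps are strictly entropic. Unless $\uu$ is a Riemann shock, none of the functions $S$ in \eqref{e:S} vanishes to infinite order at its jump.
\item[(H2)] At each continuous node, the value $c$ satisfies $g(c)\ne0$, or is attracting, or satisfies $f''(c)\neq0$. The endstates of unbounded arcs are not characteristic.
\end{itemize}
They hold for every non-degenerate wave with finitely many jumps that is a Riemann shock or has $[g(\uu)]\ne0$ at each jump. They also hold for the stable fronts of Example~\ref{x:crit}. A continuous node is called a \emph{source} if $g(c)=0<g'(c)$, and a \emph{sink} if $c$ is attracting. Under (H2), every continuous node with $g(c)=0$ is of one of these two kinds, since $k(c)<m(c)$.

\begin{theorem}\label{t:conv}
Let $\uu$ be a non-constant stable wave of finite type satisfying {\rm(H1)} and {\rm(H2)}, and let $\Omega$ be the weight of Theorem~\ref{t:main}. There is $\delta>0$ with the following property. Let $u$ solve \eqref{e:1d} with $u(0)\in\cN_\Omega(\delta)$. Assume that $(u(0)-\uu)/\uu'\to0$ at infinity along each unbounded arc whose characteristics come from infinity. Then, as $t\to\infty$, $u(t)$ converges in $L^1_{loc}$ to the profile of a wave with the same speed.

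If $\uu$ has no source and is not a Riemann shock, the limit is $\uu$. In that case the result also holds for \eqref{e:md}, the condition at infinity being uniform in $\mathbf y$.
\end{theorem}

By Theorem~\ref{t:main} the limit is close to $\uu$. The condition at infinity is that of \cite[Theorem~2]{GR}, without the derivative.

\subsection{Three lemmas}

Let $J=(x_1,x_2)$ be a bounded interval. In the first two lemmas, $z$, $p$ and $q$ are bounded nonnegative functions on $(T,\infty)\times J$, and $\alpha$ and $\beta$ are bounded.

\begin{lemma}\label{l:flush}
Assume that $\p_tz+\p_x(\alpha z)\le Lz$ and that $z=0$ near $x_1$. Assume that $\alpha\ge\kappa(x)\ge0$ where $z>0$, with $\Theta=\int_J1/\kappa<\infty$. Then $z=0$ for $t>T+\Theta$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be nonincreasing and vanish near $x_2$. Set $\zeta=e^{-Lt}\chi(x)\,(t-T-\int_{x_1}^x1/\kappa)_+$. Where $z>0$ one has $\p_t\zeta+\alpha\p_x\zeta+L\zeta\le0$. Thus $\int\zeta z$ is nonincreasing, and it vanishes at time $T$.
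\end{proof}

The next lemma is a version of the interaction identity in \cite{GP}. Set
\[
Q[p,q]=\iint_{x_1<x<x'<x_2}p(x)\,q(x')\,dx\,dx' .
\]

\begin{lemma}\label{l:inter}
Assume that $\p_tp+\p_x(\alpha p)\le\lambda p$ and $\p_tq+\p_x(\beta q)\le\lambda q$, with $\lambda\in\R$. If $p=0$ near $x_1$ and $q=0$ near $x_2$, then
\[
\frac{d}{dt}Q[p,q]\le2\lambda\,Q[p,q]+\int_J(\beta-\alpha)\,pq .
\]
\end{lemma}

\begin{proof}
Mollify both inequalities in $(t,x)$, differentiate $Q$, and integrate the two flux terms. Only the diagonal $x=x'$ contributes. Then remove the mollification.
\end{proof}

Let $V_1>V_2$ be continuous stationary solutions on $\overline J$. Let $W_\gamma$ equal $V_1$ for $x<\gamma$ and $V_2$ for $x>\gamma$, and set $h=f(V_1)-f(V_2)$.

\begin{lemma}\label{l:pos}
Let $u$ be a solution with $u(t)-W_{\gamma(t)}\to0$ in $L^1(J)$, for some $\gamma(t)\in\overline J$. Assume that its flux through $x_i$ tends to $f(V_i(x_i))$ for $i=1,2$. If $h$ vanishes on no interval, then $\gamma(t)$ converges to a zero of $h$.
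\end{lemma}

\begin{proof}
The function $\mu(\gamma)=\int_JW_\gamma$ is strictly increasing. The mass $M=\int_Ju$ satisfies $M=\mu(\gamma)+o(1)$ and, by the equation, $M'=h(\gamma)+o(1)$. For large times, $M$ can therefore cross a level $\mu(\gamma_0)$ with $h(\gamma_0)\neq0$ in one direction only. These levels are dense, so $M$ and $\gamma$ converge. The limit of $\gamma$ is a zero of $h$ because $M$ is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{t:conv}}

Around each source, sink and jump we fix a window of small radius $r$. We then take $\eps$ much smaller than $r$, and $\delta$ so small that $u$ lies between the sub- and supersolutions of Proposition~\ref{p:barrier}. In particular $u(t)\in\cN(\eps)$. We denote by $\theta$ various positive constants.

\subsubsection*{Step 1: sources}
This step uses generalized characteristics, as do the works on convex fluxes \cite{FH,MS}. Let $J$ be the window of a source at $0$, of value $c$. By symmetry $f''>0$ near $c$. By (P) both adjacent pieces are arcs, so $\uu$ is smooth near $0$, with $\uu'>0$.

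After a shift of the origin of time, $u$ has locally bounded variation in $J$. We recall two facts from \cite{Da}. From each $(t,x)$ issues a backward characteristic $X$, with
\[
X'=f'(v),\qquad v'=g(v),\qquad v(t)=u(t,x^-),\qquad u(s,X(s)^\pm)=v(s)\ \text{ for }0<s<t .
\]
Moreover, two such curves do not cross. Here they stay in $J$, since $f'(u)$ points outward near both ends of $J$.

Along such a curve $X-\uu^{-1}(v)$ is constant, and $v(s)\to c$ uniformly as $t-s\to\infty$. With $\xi(t,x)=X(0)$, which is nondecreasing in $x$, we obtain
\begin{equation}\label{e:foot}
u(t,x^-)=\uu(x-\xi(t,x))+o(1)\quad\text{uniformly in }J .
\end{equation}
Let $Y$ be the set of limits of sequences $\xi(t_n,x_n)$ with $t_n\to\infty$. It is compact, nonempty, and within $O(\eps)$ of $0$. For $y\in Y$, the line $x=y$ is a locally uniform limit of characteristics whose values tend to $c$. Hence no backward characteristic crosses it. Also, at each positive time one of the two traces of $u$ on this line is $c$, so the flux through it is $f(c)$.

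If $x\in Y$ is not an end of a component of $J\setminus Y$, then $\xi(t,x)=x$ and $u(t,x^-)\to c$. On each of the two outer components, $\xi$ converges uniformly to the end that lies in $Y$. There $u$ converges uniformly to a translate of $\uu$.

On an inner component $(y_1,y_2)$, the distance from $\xi$ to $\{y_1,y_2\}$ tends to $0$ uniformly. By \eqref{e:foot} and the monotonicity of $\xi$, we are in the setting of Lemma~\ref{l:pos} with $V_i=\uu(\cdot-y_i)$. The lemma applies because $h'=g(V_1)-g(V_2)>0$. By dominated convergence, $u(t)$ converges in $L^1(J)$.

\subsubsection*{Step 2: arcs and plateaus}
On a plateau of value $c$, away from the nodes, $u\to c$ locally uniformly by Proposition~\ref{p:plateau}(2).

We merge arcs that meet at a continuous node with $g(c)\ne0$. On a merged arc the characteristics have one direction, say rightward. Consider a compact part of it at distance at least $r/2$ from its ends, and a nearby translate $W$ of the arc. There $f[u,W]\ge\theta f'(W)$, since $f'$ has zeros of finite order, and $\int dx/f'(W)=\int dW/g(W)$ is finite. So Lemma~\ref{l:flush} applies to $(u-W)_\pm$. It shows that uniform convergence to a translate of $\uu$ near one point implies the same convergence downstream.

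Sinks and strictly entropic jumps only absorb characteristics. Every merged arc therefore starts at a source or at infinity. In the first case Step~1 gives convergence near its upstream end. In the second case, for each $\eta>0$ the datum lies between $\uu(\cdot-\eta)$ and $\uu(\cdot+\eta)$ on an upstream half-line. By \eqref{e:kato} this persists on the same half-line, since characteristics leave it.

Thus on each merged arc, away from its ends, $u$ converges locally uniformly to a translate of $\uu$. The translation is zero if the arc starts at infinity.

\subsubsection*{Step 3: sinks}
Let $J$ be the window of a sink of value $c$. If a bounded plateau is adjacent to it, its other end is also a sink, and we enlarge $J$ to contain the plateau and both windows.

There is a stationary solution $W$ on $J$, with values near $c$, that agrees near the ends of $J$ with the limits found in Step~2. If the translated arcs do not overlap, or if there is only one arc, we complete by the constant $c$. If they overlap, they lie on opposite sides of $c$, and $f$ is strictly convex or strictly concave near $c$. The difference of their fluxes changes sign on the overlap, and we join them by an admissible jump at a point where it vanishes.

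Near $c$ one has $g[v,v']\le-\theta|v-v'|^{k(c)-1}$. For a cutoff $\chi$ that varies only near the ends of $J$, \eqref{e:kato} gives
\[
\frac d{dt}\int\chi\,|u-W|\le-\theta\int\chi\,|u-W|^{k(c)}+o(1).
\]
Hence $u(t)\to W$ in $L^1(J)$.

\subsubsection*{Step 4: each jump becomes sharp}
Let $J$ be the window of a jump at $0$, say from $a$ down to $b$. Extend the limits of Step~2 to smooth stationary solutions $V_1$ and $V_2$ on $\overline J$, close to $a$ and $b$ respectively. Let $V_i^-<V_i<V_i^+$ be stationary solutions arbitrarily close to $V_i$. By Lemma~\ref{l:flush}, $V_2^-\le u\le V_1^+$ on $J$ for large $t$. Set
\[
p=(V_1^--u)_+,\qquad q=(u-V_2^+)_+ .
\]
For large $t$, $p$ vanishes near the left end of $J$ and $q$ near the right end. Since the jump is strictly entropic, $f[v,b]-f[v,a]<0$ for all $v\in[b,a]$. So \eqref{e:kato} and Lemma~\ref{l:inter} give
\begin{equation}\label{e:Q}
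\frac d{dt}Q[p,q]\le2L\,Q[p,q]-\theta\int_Jpq,
\end{equation}
with $\theta$ independent of $r$.

Fix a small $\rho$ such that $f'\ge\theta$ within $2\rho$ of $a$ and $f'\le-\theta$ within $2\rho$ of $b$. Let $K_1$ and $K_2$ be the stationary solutions with values $a-\rho$ and $b+\rho$ at $0$. For $r$ and $\eps$ small, the functions $V_1^\pm$, $V_2^\pm$, $K_1$, $K_2$ stay within $\rho/4$ of $a$, $b$, $a-\rho$, $b+\rho$ on $J$. Set
\[
\tilde p=(K_2-u)_+,\qquad\tilde q=(u-K_1)_+ .
\]
Then $\tilde p\tilde q=0$, and the velocities of $\tilde p$ and $\tilde q$ in \eqref{e:kato} are at most $-\theta$ and at least $\theta$ respectively. We apply Lemma~\ref{l:inter} to $e^{\Lambda x}\tilde p$ and $e^{-\Lambda x}\tilde q$, with $\lambda=L-\theta\Lambda<0$, and obtain $Q[\tilde p,\tilde q]\to0$.

At every point, $\tilde p\ge\rho/4$ or $q\ge\rho/4$. Hence $p\le C(\tilde p+pq)$, and likewise $q\le C(\tilde q+pq)$. Therefore
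\[
Q[p,q]\le C\,Q[\tilde p,\tilde q]+Cr\int_Jpq,
\]
with $C$ independent of $r$. For $r$ small, \eqref{e:Q} now implies $Q[p,q]\to0$.

Letting $V_i^\pm$ tend to $V_i$, we obtain $Q[p_0,q_0]\to0$ for $p_0=(V_1-u)_+$ and $q_0=(u-V_2)_+$. Choose $\gamma(t)\in\overline J$ with $\int_{x<\gamma}p_0=\int_{x>\gamma}q_0$. The square of this common value is at most $Q[p_0,q_0]$. Together with $V_2^-\le u\le V_1^+$, this shows that $u(t)-W_{\gamma(t)}\to0$ in $L^1(J)$.

\subsubsection*{Step 5: each jump stops}
Suppose that $\uu$ is not a Riemann shock. By (H1) and Rolle's theorem, $h=f(V_1)-f(V_2)$ has finitely many zeros in $\overline J$ when $r$ and $\eps$ are small. By Lemma~\ref{l:pos}, $\gamma(t)$ converges.

For a Riemann shock we must show that $M=\int_Ju$ converges. Normalize $f(a)=f(b)=0$. By Proposition~\ref{p:plateau}(3) there is an integrable function $E(t)$ such that $b-E\le u\le a+E$ on $J$, and such that the fluxes through the ends of $J$ are $O(E)$. Set $\omega=(a-u)_+(u-b)_+$. Then $f(u)\le-\theta\omega+CE$ and $|g(u)|\le C(\omega+E)$. For $\Lambda$ large, it follows that
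\[
\frac d{dt}\int_Je^{\Lambda x}u\le\int_Je^{\Lambda x}\big(\Lambda f(u)+g(u)\big)+CE\le-\int_Je^{\Lambda x}\omega+CE .
\]
So $\omega$ is integrable on $\R_+\times J$. Since $|M'|\le C\int_J\omega+CE$, the mass converges.

\subsubsection*{Conclusion}
We have shown that $u(t)$ converges in $L^1_{loc}$. The limit is then a stationary entropy solution.

If there is no source, all translations in Step~2 are zero, and $W=\uu$ in Step~3. If moreover $\uu$ is not a Riemann shock, the only zero of $h$ in each window is the original position of the jump, for $r$ small. So the limit is $\uu$. Finally, a solution of \eqref{e:md} lies between the planar solutions whose data are the essential infimum and supremum of $u(0)$ in $\mathbf y$, and both converge to $\uu$.\qed

\end{document}
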